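\documentclass{amsart}
\usepackage{amsmath,amssymb,ytableau,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\st}[1]{\overline{#1}}
\newcommand{\SSHT}{\mathrm{SSHT}}
\newcommand{\wt}{\mathrm{wt}}
\ytableausetup{centertableaux,boxsize=1.3em}

\begin{document}

\title[The queer crystal on shifted tableaux]{The queer crystal on shifted tableaux via ribbon switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assaf and Oguz proved that certain explicit operators make the semistandard shifted tableaux of a given shape into a connected, normal queer crystal. We give a short, self-contained proof. Away from the main diagonal, their rules for the even operators are symmetric copies of one rule, which is the classical operator conjugated by a switch of ribbons. One extra cell accounts for the main diagonal, and connectedness follows from an extremal argument.
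\end{abstract}

\maketitle

\section{Introduction}

The crystal bases of Kashiwara \cite{Kas91} turn questions about representations into questions about colored directed graphs. For the queer Lie superalgebra this theory is due to Grantcharov, Jung, Kang, Kashiwara, and Kim; see \cite{GJKKK14}. The connected normal queer crystals are the components of an explicit graph on words, and their characters are the Schur $P$-polynomials. These polynomials enumerate semistandard shifted tableaux, so one wants the crystal directly on those tableaux.

Assaf and Oguz \cite{AO} gave explicit raising and lowering operators on the shifted tableaux of a fixed shape and proved that they define a connected, normal queer crystal. They check rule by rule that the even operators are well-defined, are invertible, and satisfy the axioms of Stembridge \cite{Ste03}. For normality as a queer crystal they also need the theorem of Hawkes, Paramonov, and Schilling \cite{HPS17}, proved by a case analysis in an appendix of that paper, that the even operators are compatible with the mixed insertion of Haiman \cite{Hai89}. Hiroshima \cite{Hir} obtained the same crystal from \cite{HPS17} and \cite{GJKKK14}, and later work such as \cite{MT} builds on these proofs.

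In this paper we prove the theorem of Assaf and Oguz (Theorem~\ref{thm:main}) from the definitions. As in \cite{HPS17}, we show that mixed insertion carries the operators on words to the operators on tableaux. However, we never compare a bumping path with the cells that one of the explicit rules changes. On unshifted shapes, the first lowering rule is $\sigma^{-1}f\sigma$, where $f$ is the classical operator and $\sigma$ exchanges the order of two letters, and each factor commutes with bumping. The second lowering rule is the transpose of the first. A shifted tableau with two values becomes an unshifted one after adding at most one cell, and the raising rules are reflections of the lowering rules. Invertibility of the operators needs no separate proof, and neither Stembridge's axioms nor representation theory is used.

Several ingredients are known. The switch $\sigma$ is Haiman's conversion \cite{Hai89}, see also \cite{BSS96}, and Lemma~\ref{lem:switch} is a form of his result that conversion commutes with mixed insertion. Lemma~\ref{lem:rule}(i) is a variant of a lemma of Liu \cite[Lemma~3.1]{Liu}, who also uses the freedom to mark a corner cell. Bumping from an inner corner goes back to Sagan and Stanley \cite{SS90}. The unshifted commutation in Proposition~\ref{prop:ordinary} is due to Hawkes \cite{Haw}, who reduces to skew tableaux as we do and then treats the possible positions of the bumping path one by one. A connection between the shifted operators and conversion, through Haiman's doubling of shifted tableaux, is outlined in a remark of \cite{HPS17} credited there to a referee. Our contribution is to derive the commutation from the conjugation formula, to replace the analysis at the diagonal by Definition~\ref{def:model}, and to give an elementary proof of connectedness.

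Section~\ref{sec:defs} contains the definitions. Section~\ref{sec:ordinary} treats unshifted shapes, and Section~\ref{sec:diagonal} transfers the result to shifted shapes. In Section~\ref{sec:queer} we prove the theorem and recover the positivity results and local axioms of \cite{AO}.

\section{Operators on words and on shifted tableaux}
\label{sec:defs}

We recall the queer crystal on words in \S\ref{sec:words}, the operators of Assaf and Oguz in \S\ref{sec:operators}, and mixed insertion in \S\ref{sec:bumping}. Throughout, $n\geq2$, and all our maps send $0$ to $0$.

\subsection{Queer crystals on words}
\label{sec:words}

Let $w$ be a word in $1,\ldots,n$ and let $1\leq i<n$. Regard each $i+1$ as a left parenthesis and each $i$ as a right parenthesis. The unmatched letters $i$ and $i+1$ are \emph{free}. They spell a word $i^a(i+1)^b$, the \emph{residue} of $w$. The operator $f_i$ changes the last free $i$ to $i+1$, and $e_i$ changes the first free $i+1$ to $i$. The operators $f_0$ and $e_0$ look at the first letter of $w$ lying in $\{1,2\}$: the former changes it from $1$ to $2$, and the latter from $2$ to $1$. An operator returns $0$ when its change is impossible. The weight $\wt(w)$ lists the multiplicities of the letters.

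With $b_k\cdots b_1$ identified with $b_1\otimes\cdots\otimes b_k$, the words of length $k$ form the $k$th tensor power of the standard queer crystal, in the conventions of \cite{AO}.

\begin{definition}
A set with a weight map and operators $e_i,f_i$ for $0\leq i<n$ is a \emph{normal queer crystal} if it is isomorphic to a disjoint union of connected components of the crystal on words.
\end{definition}

For fixed $i\geq1$, write $p\approx q$ if the words $p,q$ have the same residue. We use three immediate facts. The relation $\approx$ respects concatenation. A final letter $i+1$ can be cancelled from both sides of it. On a product of words, $e_i$ and $f_i$ act by applying the same operator to one factor, and the residues of the factors determine which one.

\subsection{Operators on shifted tableaux}
\label{sec:operators}

The cell $(j,k)$ lies in row $j$, counted from the bottom, and column $k$. A \emph{Young diagram} is a finite order ideal of $\{(j,k): j,k\geq1\}$. A \emph{shifted diagram} is a finite order ideal of $\{(j,k):1\leq j\leq k\}$; its row lengths form a strict partition. A \emph{diagonal} is a set of cells with $k-j$ constant, and the \emph{main diagonal} has $k=j$.

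Order the letters by $\st1<1<\st2<2<\cdots$. The letter $\st i$ is \emph{marked}, and both $\st i$ and $i$ have \emph{value} $i$. A \emph{tableau} of shape $\lambda/\mu$ is a filling that weakly increases along rows and up columns, with no marked letter repeated in a row and no unmarked letter repeated in a column. The inner shape $\mu$ is part of the data. The tableau is \emph{ordinary} if $\lambda,\mu$ are Young diagrams. It is \emph{shifted} if they are shifted diagrams and no letter on the main diagonal is marked. In both cases values strictly increase along diagonals. Let $\SSHT_n(\gamma)$ be the set of shifted tableaux of shape $\gamma/\varnothing$ with values at most $n$, weighted by the multiplicities of the values.

A \emph{ribbon} is a connected skew shape with at most one cell on each diagonal. Its northwest end is its \emph{head} and its southeast end is its \emph{tail}. If $a,b$ are consecutive letters and exactly one is marked, then the cells holding them split into ribbons, the \emph{$\{a,b\}$-ribbons}.

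We use three reading words, in which marks are ignored. The word $u(T)$ reads the marked letters up the columns, from the rightmost column to the leftmost. The word $v(T)$ reads the unmarked letters from left to right along the rows, from the top row down. For shifted $T$, the \emph{hook reading word} $w(T)$ reads the marked letters up column $k$ and then the unmarked letters along row $k$, for $k=\ldots,2,1$.

For $i\geq1$, the operators $\st f_i,\st e_i$ see only the subtableau with values $i,i+1$; all other cells count as absent. We rename these values $1,2$ and drop the subscript. The same symbol denotes a cell and its entry.

\begin{definition}[\cite{AO}]
\label{def:lower}
If $w(T)$ has no free $1$, then $\st fT=0$. Otherwise let $x$ be the cell of the last free $1$, with upper neighbor $y$ and right neighbor $z$, and use the first rule that applies.
\begin{itemize}
\item[(L1)] Suppose $x=1$.
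\begin{itemize}
\item[(a)] If $z=\st2$, set $x=\st2$ and $z=2$.
\item[(b)] If $y$ is absent, set $x=2$.
\item[(c)] If the head of the $\{\st2,2\}$-ribbon through $y$ is marked, unmark it and set $x=\st2$.
\item[(d)] Set $x=\st2$.
\end{itemize}
\item[(L2)] Suppose $x=\st1$.
\begin{itemize}
\item[(a)] If $y=1$, set $x=1$ and $y=\st2$.
\item[(b)] If $z$ is absent or $2$, set $x=\st2$.
\item[(c)] Follow the $\{\st1,1\}$-ribbon southeast from $x$ to the first $1$ whose right neighbor is neither $1$ nor $\st2$. Change that letter to $\st2$ and set $x=1$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{definition}[\cite{AO}]
\label{def:raise}
If $w(T)$ has no free $2$, then $\st eT=0$. Otherwise let $x$ be the cell of the first free $2$, with lower neighbor $y$ and left neighbor $z$, and use the first rule that applies.
\begin{itemize}
\item[(R1)] Suppose $x=2$.
\begin{itemize}
\item[(a)] If $z=\st2$, set $x=\st2$ and $z=1$.
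\item[(b)] If $y$ is absent or $\st1$, set $x=1$.
\item[(c)] Follow the $\{\st2,2\}$-ribbon southeast from $x$ to the first $\st2$ whose lower neighbor is neither $1$ nor $\st2$. Change that letter to $1$ and set $x=\st2$.
\end{itemize}
\item[(R2)] Suppose $x=\st2$.
\begin{itemize}
\item[(a)] If $y=1$, set $x=1$ and $y=\st1$.
\item[(b)] If $z$ is absent, set $x=\st1$.
\item[(c)] If the head of the $\{\st1,1\}$-ribbon through $z$ is off the main diagonal, mark it and set $x=1$.
\item[(d)] Set $x=1$.
\end{itemize}
\end{itemize}
\end{definition}

We have corrected a few misprints in the arXiv text of \cite{AO}, following the figures and proofs there. They concern the compass directions, the position of the raised letter, and the new entry of $x$ in R2(c).

\begin{definition}[\cite{AO}]
Let $T\in\SSHT_n(\gamma)$. If $T$ contains a $1$ but no $\st2$, then $\st f_0$ changes the rightmost $1$ to $2$ if it is in the cell $(1,1)$, and to $\st2$ if not. If $T$ contains a $\st2$, or has $2$ in the cell $(1,1)$, then $\st e_0$ changes that letter to $1$. In all other cases these operators return $0$.
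\end{definition}

The letters $1$ and $\st2$ occur only in the first row. Hence $\st e_0$ and $\st f_0$ are partial inverses, and each tableau containing a value $1$ or $2$ lies in exactly one pair $(T,\st f_0T)$.

\subsection{Bumping}
\label{sec:bumping}

\begin{definition}
Let $U$ be a tableau of shape $\lambda/\mu$, and let $c$ be a cell addable to $\mu$. To form $B_cU$, add $c$ to the inner shape and displace its letter, if there is one. A displaced unmarked letter enters the next row up, where it takes the leftmost cell outside the inner shape that is empty or holds a larger letter. A displaced marked letter enters the next column to the right and takes the lowest such cell. The former occupant, if any, is displaced in turn. In a shifted tableau, a letter displaced from the main diagonal is marked before it moves. The outer shape gains one cell, the \emph{new cell}, which is $c$ itself if $c\notin\lambda$.
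\end{definition}

The moving letters increase, so the process can be run one letter at a time. The strip $\beta/\alpha$ occupied by a given letter receives a cell $d$ addable to $\alpha$ and passes on a cell $d'$ addable to $\beta$. If $d\notin\beta$, then $d'=d$. Otherwise the strip loses $d$ and gains $d'$, the first cell outside $\beta$ in the next row or column. A marked letter is alone in its row of the strip, so it lands weakly below the row it left, and never on the main diagonal. Likewise an unmarked letter lands weakly left of the column it left. It follows that $B_cU$ is a tableau.

This description also shows that bumping is \emph{local}: the subtableau on an interval of letters is itself bumped, at a cell determined by the smaller letters, and it affects the larger letters only through its new cell.

Bumping is reversed by a reflection. Fix a large $N$ and put $(j,k)^*=(N+1-k,N+1-j)$. For a shifted tableau $U$ with values at most $n$, form $U^*$ by reflecting the cells, exchanging each $i$ with $\st{n+1-i}$, and erasing the marks on the main diagonal. The inner shape of $U^*$ is the reflection of the complement of $\lambda$ in $\{1\leq j\leq k\leq N\}$. Then $U^*$ is a shifted tableau and $U^{**}=U$.

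\begin{lemma}
\label{lem:reverse}
If $U$ is shifted and $S=B_cU$ has new cell $d$, then $U^*=B_{d^*}S^*$, with new cell $c^*$.
\end{lemma}

\begin{proof}
When an unmarked letter moves, the cell it leaves becomes the last cell, in the row below its landing place, of the inner shape of its strip. After reflection this is the rule by which a marked letter moves. The same holds with rows and columns, and marked and unmarked, exchanged. A letter leaves the main diagonal marked and arrives on it unmarked, and this convention is unchanged when we both reverse the motion and exchange marked with unmarked. A mark on a stationary letter of the main diagonal is immaterial, since moving marked letters never reach that diagonal.
\end{proof}

For $T\in\SSHT_n(\gamma)$ and $1\leq a\leq n$, let $T\odot a$ be the skew tableau obtained by translating $T$ by $(1,1)$ and placing $a$ in a cell $(1,M)$ far to the right. Bumping at $(1,M)$ and translating back gives the \emph{mixed insertion} $T\leftarrow a$. By Lemma~\ref{lem:reverse}, bumping can be undone uniquely from any removable cell of the outer shape. For a translated tableau with inner shape $(M)$, this refills $(1,M)$, and the letter is unmarked because column $M+1$ is empty.

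We thus recover the following bijection \cite{Hai89,Ser10}. Let $P(w)$ be the result of inserting the letters of $w$ from left to right, and let $Q(w)$ be the chain of shapes produced. For every saturated chain $Q$ of shifted diagrams from $\varnothing$ to $\gamma$,
\begin{equation}
\label{eq:bijection}
P:\{w: Q(w)=Q\}\longrightarrow\SSHT_n(\gamma)\quad\text{is a weight-preserving bijection.}
\end{equation}

\section{Crystal operators on ordinary tableaux}
\label{sec:ordinary}

All tableaux in this section are ordinary. We show that bumping commutes with the classical operator in \S\ref{sec:young} and with switching in \S\ref{sec:switch}. In \S\ref{sec:rules} we express L1 and L2 in terms of these two maps.

\subsection{Young tableaux}
\label{sec:young}

The following lemma is classical.

\begin{lemma}
\label{lem:young}
Let $V$ be a tableau in the letters $1<2$. Applying $f=f_1$ to $v(V)$ gives a tableau $fV$ or $0$. Moreover, $v(B_cV)\approx v(V)$ and $fB_cV=B_cfV$.
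\end{lemma}

\begin{proof}
The last free $1$ is the last $1$ of its row. If a $2$ were above it, every $1$ of that row would have a $2$ above it and would be matched. This proves the first claim.

Suppose $c$ holds the letter $a$, and let $R$ be the row above, so that $Ra$ is a factor of $v(V)$. If $Ra$ is weakly increasing, the bump leaves the word unchanged and the new cell is one row above $c$. Otherwise $Ra=1^s2^t1$ with $t\geq1$. The bump replaces this factor by $2\,1^{s+1}2^{t-1}$, and the new cell is two rows above $c$. Both factors have residue $1^s2^{t-1}$, and when $s>0$ the operator $f$ acts on both by $(s,t)\mapsto(s-1,t+1)$. Since $f$ also preserves weakly increasing words, the result follows.
\end{proof}

\subsection{Switching}
\label{sec:switch}

Tableaux and bumping make sense for any order on the letters. Let $a$ be unmarked and $b$ marked, and consider the fillings of a ribbon by these two letters. If $b<a$, the head is arbitrary, and any other cell holds $b$ if the ribbon continues above it and $a$ if it continues to its left. If $a<b$, the tail is arbitrary, and any other cell holds $b$ if the ribbon continues below it and $a$ if it continues to its right.

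In either order there are two fillings. If the arbitrary cell holds $b$, every row contains exactly one $b$, and the ribbon has \emph{row type}. If it holds $a$, every column contains exactly one $a$, and the ribbon has \emph{column type}. In particular, a filling is determined by the order and by its content.

\begin{definition}
If $a$ and $b$ are consecutive letters, the \emph{switch} $\sigma$ reverses their order and refills each $\{a,b\}$-ribbon with the same content.
\end{definition}

Thus $\sigma$ rearranges each row of a ribbon of row type, and each column of a ribbon of column type.

\begin{lemma}
\label{lem:switch}
Switching commutes with bumping.
\end{lemma}

\begin{proof}
By locality we may assume that only $a$ and $b$ occur, and that $c=(j,k)$ lies in a ribbon $C$. It suffices to show that the shapes and contents of the ribbons after the bump do not depend on the order.

Suppose $c$ has both an upper and a right neighbor in $C$. If $b<a$, then $c$ holds $b$, which displaces the $a$ on its right, which lands in $(j+1,k+1)$. If $a<b$, the transposed moves occur. Either way $C$ trades $c$ for $(j+1,k+1)$ and keeps its content.

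Otherwise, transposing and exchanging the roles of $a$ and $b$ if necessary, we may assume that $c$ is the tail of $C$, and that either $c$ has an upper neighbor or $C$ is a single $b$. Then $c$ holds $b$, or it holds an $a$ that displaces the $b$ directly above it. So $C$ loses the cell $c$ and one $b$, and this $b$ enters column $k+1$. Let $d$ be the lowest empty cell of that column. It lies weakly below row $j$, so all cells to its left are in the inner shape. The $b$ lands in $d$, or it displaces an $a$ directly below $d$, which then lands in $d$. Either way the ribbon below $d$, possibly empty, gains the cell $d$ and one $b$.
\end{proof}

\subsection{The lowering rules}
\label{sec:rules}

The next lemma explains the cases of L1. For example, the composite
\begin{equation}
\label{eq:example}
\begin{ytableau}\st2&2\\1&1\end{ytableau}
\ \xrightarrow{\ \sigma\ }\
\begin{ytableau}2&\st2\\1&1\end{ytableau}
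\ \xrightarrow{\ f\ }\
\begin{ytableau}2&\st2\\1&2\end{ytableau}
\ \xrightarrow{\ \sigma^{-1}\ }\
\begin{ytableau}2&2\\1&\st2\end{ytableau}
\end{equation}
is an instance of L1(c).

\begin{lemma}
\label{lem:rule}
Let $V$ be a tableau in the letters $1<\st2<2$, and let $\sigma$ switch $\st2$ and $2$.
\begin{itemize}
\item[(i)] The free $1$'s of $v(V)$ and of $v(\sigma V)$ occupy the same cells. Hence $v(V)\approx v(\sigma V)$.
\end{itemize}
Suppose $x$ is the last of these cells, with upper neighbor $y$ and right neighbor $z$.
\begin{itemize}
\item[(ii)] If $y$ is present, the head $h$ of its $\{\st2,2\}$-ribbon is marked. In all cases, L1 at $x$ produces $\sigma^{-1}f\sigma V$.
\item[(iii)] If $y$ is present, $h$ is the first $\st2$ without an upper neighbor that one meets on following the $\{1,\st2\}$-ribbon northwest from $x$.
\end{itemize}
\end{lemma}

\begin{proof}
We first observe that no $1$ lies strictly southwest of the head of a $\{\st2,2\}$-ribbon. Indeed, the cell in the column of that $1$ and the row of the head would hold $\st2$ or $2$, and so would extend the ribbon to the left.

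(i) Switching a ribbon of row type does not change the word. Let $C$ have column type, and consider the factor of the word that starts after the $1$'s in the top row of $C$ and ends with the bottom row of $C$. Its $2$'s are those of $C$. By the observation, each of its $1$'s lies in a column of $C$. Both before and after the switch, that column has a $2$ of $C$ above the $1$. So the factor has no free $1$ in either word, and its residue is unchanged. Different ribbons occupy different rows, and (i) follows.

(ii) By (i), $f$ changes the cell $x$ of $\sigma V$ to $2$, and the result is a tableau by Lemma~\ref{lem:young}. Its $\{2,\st2\}$-ribbon $C$ through $x$ consists of $x$, an old ribbon $C_y$ with tail $y$ if $y$ is present, and an old ribbon with head $z$ if $z$ is present. Since $y$ lies above a $2$ in $f\sigma V$, it holds $\st2$ in $\sigma V$. Thus $C_y$ has row type, and its head is marked in $V$.

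Now $\sigma^{-1}f\sigma V$ is obtained from $V$ by giving $C$ the unique filling, for the order $\st2<2$, with the same number of $\st2$'s and one more $2$. Each of L1(a), (b), (c) produces this content. Each also gives a valid filling, because the only new requirements are that $z$ be $2$ if it is present and that $x$ be $\st2$ if $y$ is present.

(iii) Let $C_y$ have $s$ rows and $t$ columns. It contains $s$ letters $\st2$ and $t-1$ letters $2$. Since $x$ is free, these $2$'s are matched with $t-1$ letters $1$ read before $x$. By the observation, these $1$'s lie in the rectangle with opposite corners $h$ and $x$, which meets $s+t$ diagonals. Counting $x$, the rectangle therefore contains $s+t$ letters from $\{1,\st2\}$. They lie on distinct diagonals, so they form a ribbon from $x$ to $h$. Its $\st2$'s are those of $C_y$, and among these only $h$ has no upper neighbor.
\end{proof}

Now let $V$ be a tableau in $\st1<1<\st2<2$. Define $f^+V$ by applying L1 at the last free $1$ of $v(V)$, and $f^-V$ by applying L2 at the last free $1$ of $u(V)$. The result is $0$ if there is no such letter.

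\begin{proposition}
\label{prop:ordinary}
The operators $f^+$ and $f^-$ are well-defined on ordinary tableaux and commute with bumping. The residues of $u(V)$ and $v(V)$ are preserved by bumping, and also by the switch of $1$ and $\st2$.
\end{proposition}

\begin{proof}
On the subtableau in $1,\st2,2$ we have $f^+=\sigma^{-1}f\sigma$ by Lemma~\ref{lem:rule}(ii). The claims on bumping for $f^+$ and $v$ follow from Lemmas~\ref{lem:young}, \ref{lem:switch} and \ref{lem:rule}(i), and locality.

Transpose the subtableau in $\st1,1,\st2$ and rename these letters $1,\st2,2$. This respects bumping and turns $u$ into $v$. By Lemma~\ref{lem:rule}(iii), it turns L2 into L1. This gives all the claims for $f^-$ and $u$.

Finally, rotate the subtableau in $1,\st2,2$ by a half turn and exchange $1$ with $2$. This preserves the matched pairs of $v$, so Lemma~\ref{lem:rule}(i) shows that switching $1$ and $\st2$ preserves the residue of $v$.
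\end{proof}

\section{Crystal operators on shifted tableaux}
\label{sec:diagonal}

We examine the main diagonal in \S\ref{sec:diagonal-letters}, reduce the lowering operator to Proposition~\ref{prop:ordinary} in \S\ref{sec:models}, and obtain the raising operator by reflection in \S\ref{sec:raising}.

In this section $U$ is a shifted tableau of shape $\lambda/\mu$ with values $1,2$, and we write $u=u(U)$ and $v=v(U)$. Put
\[
r=\ell(\mu)+1,\qquad \delta=(r,r),\qquad \delta'=(r+1,r+1),
\]
where $\ell(\mu)$ is the number of rows of $\mu$. Then $U$ lies in columns $\geq r$ and rows $\leq r+1$. Its only possible cells on the main diagonal are $\delta$ and $\delta'$. If $\delta'\in U$, then $\delta=1$ and $\delta'=2$. If $\delta'\notin U$, then the cells of $U$ form an ordinary skew shape.

\subsection{Letters on the main diagonal}
\label{sec:diagonal-letters}

\begin{lemma}
\label{lem:diagonal}
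\begin{itemize}
\item[(i)] If $\delta'\in U$, then $\delta$ and $\delta'$ are not free in $uv$, and deleting both does not change which cells are free.
\item[(ii)] The words $w(U)$ and $uv$ have the same free cells.
\item[(iii)] Let $x$ be as in Definition~\ref{def:lower}. If $x$ is on the main diagonal, then $x=\delta$, $\delta'\notin U$, and $z$ is absent or $2$, so L1(b) applies. Otherwise $\st f$ changes no letter on the main diagonal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Row $r+1$ is $2^k$ for some $k\geq1$. Values increase along diagonals, so row $r$ begins with $1^k$. The deletion replaces the factor $2^k1^k$ by $2^{k-1}1^{k-1}$.

(ii) The two reading orders agree unless $\delta'\in U$ and column $r$ has $s\geq1$ marked letters. These are $\st1$'s directly below $\delta$. The $s$ cells below $\delta'$ then have value $2$, so they hold $\st2$, and row $r+1$ is $\delta'$ alone. The words differ only in one factor, which is $2^s\,2\,1^s\,1$ in $w(U)$ and $2^s\,1^s\,2\,1$ in $uv$. Both factors are completely matched.

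(iii) If $x$ is on the main diagonal, then $x=\delta$ and $\delta'\notin U$ by (i). So $x$ is the first letter of $v$. As $x$ is the last free $1$ of $uv$, the word $u$ has no free $2$ and $v$ has exactly one free $1$. In particular $z\neq1$. If $z=\st2$, switch $1$ and $\st2$. The cells $x,z$ then hold $\st2,1$ or $1,1$, so the new $u$ ends with $2$ or the new $v$ begins with $11$. Both are impossible, since the switch preserves the residues by Proposition~\ref{prop:ordinary}.

Let $x$ be off the main diagonal. Except in L2(a), any other cell that changes is marked or lies weakly southeast of $x$. In L2(a) we cannot have $y=\delta$, for then $y$ would follow $x$ immediately in $w(U)$ and would be a later free $1$.
\end{proof}

\subsection{Ordinary models}
\label{sec:models}

Fix a large $N$. Let $\widehat\mu$ be the Young diagram obtained from $\mu$ by adding all cells in columns $<r$ and rows $\leq N$.

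\begin{definition}
\label{def:model}
A \emph{model} of $U$ is an ordinary tableau of one of the following kinds.
\begin{itemize}
\item[(A)] If $\delta'\notin U$: the filling $U$ itself, with inner shape $\widehat\mu$.
\item[(B)] If $\delta\in U$: the filling $U$ with inner shape $\widehat\mu$, with an extra letter $\st2$ in the cell $(r+1,r)$, and with $\delta$ marked if it holds $2$. The extra letter is called the \emph{guard}.
\item[(C)] If $\delta\in U$ and $\delta$ is addable to $\mu$: move $\delta$ to the inner shape and take the model of what remains, of kind (B) if $\delta'\in U$ and of kind (A) if not. Then remove $(N,r)$ from the inner shape and put the letter of $\delta$ there, marked.
\end{itemize}
\end{definition}

For example, the first tableau in \eqref{eq:example} is the model of kind (B) of the first tableau in
\[
\begin{ytableau}\none&2\\1&1\end{ytableau}
\ \xrightarrow{\ \text{L1(d)}\ }\
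\begin{ytableau}\none&2\\1&\st2\end{ytableau}\,.
\]
Here L1(d) is L1(c) with the guard as the head of the ribbon.

The words of a model $V$ are as follows, where $a$ is the value of $\delta$ and $v^\circ$ is $v$ without the letters of the main diagonal. The last column defines a word $p$.
\[
\begin{array}{l|l|l|l}
\text{kind}&u(V)&v(V)&p\\ \hline
\text{(A)}&u&v&u\\
\text{(B)},\ a=1&u\,2&v&u\\
\text{(B)},\ a=2&u\,2\,2&v^\circ&u\,2\\
\text{(C)},\ \delta'\notin U&u\,a&v^\circ&u\,a\\
\text{(C)},\ \delta'\in U&u\,2\,2\,1&v^\circ&u
\end{array}
\]
By Lemma~\ref{lem:diagonal}, the word $p\,v(V)$ has the same free cells as $w(U)$. If it has a free $1$, give $V$ the \emph{sign} $-$ if the last one lies in $p$, and $+$ if it lies in $v(V)$. We have $u(V)\approx p\,2$ if there is a guard and $u(V)=p$ if not. Hence
\begin{equation}
\label{eq:sign}
\parbox{0.8\textwidth}{the residue of $w(U)$ and the sign of $V$ are determined by the residues of $u(V)$ and $v(V)$ and by whether $V$ has a guard.}
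\end{equation}

\begin{lemma}
\label{lem:model}
Let $V$ be a model of $U$ with sign $s$. Then $\st fU$ is a shifted tableau, and $f^sV$ is its model of the same kind, except that the guard may have lost its mark. Of the rules L1(c) and L1(d), the latter is used exactly when the ribbon through $y$ reaches the main diagonal.
\end{lemma}

\begin{proof}
The words $u(V)$ and $p$ have the same free $1$'s, so $f^s$ and $\st f$ select the same letter $x$.

Suppose $x=\delta$. By Lemma~\ref{lem:diagonal}(iii), $\st f$ changes $\delta$ to $2$ and the result is a tableau. In kind (A), $f^+$ does the same. In kind (B), it sets $\delta=\st2$ and unmarks the guard by L1(c). In kind (C), $f^-$ changes the isolated $\st1$ to $\st2$ by L2(b).

Suppose $x$ is off the main diagonal. By Lemma~\ref{lem:diagonal}(iii), $\st f$ leaves that diagonal unchanged. The rules act identically on $U$ and $V$, unless we are in L1(c) or L1(d) and the ribbon through $y$ reaches the main diagonal in $U$. By Lemma~\ref{lem:rule}(ii), the head of the ribbon through $y$ in $V$ is marked. So if the ribbon does not reach the main diagonal, both use L1(c). If it does, its head in $U$ is unmarked and $\st f$ uses L1(d). Its head in $V$ must then be the guard, since otherwise it would be an unmarked $2$ in $\delta$ or just right of $\delta$. Thus $f^+$ also sets $x=\st2$, and it unmarks the guard.

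Finally, $\st fU$ is a tableau because $f^sV$ is. Deleting the guard and unmarking the main diagonal violates no condition, and in kind (C) the right neighbor of $\delta$ has not decreased.
\end{proof}

\begin{theorem}
\label{thm:commute}
For every cell $c$ addable to $\mu$, we have $w(B_cU)\approx w(U)$ and $\st fB_cU=B_c\st fU$.
\end{theorem}

\begin{proof}
We may assume $c\in U$, since otherwise no letter moves. Take the model $V$ of kind (A) if $\delta\notin U$, of kind (B) if $\delta\in U$ and $c\neq\delta$, and of kind (C) if $c=\delta$. Let $B$ be the ordinary bump at $c$, or at $(N,r)$ in kind (C). We claim that $BV$ is a model of $B_cU$ of kind (A) or (B), that the guard does not move, and that its mark has no effect on the other letters.

\emph{Kind (A)}: Row $r$ is empty. The letters move alike in $U$ and $V$, and one that reaches row $r$ stops in $\delta$.

\emph{Kind (B)}: No letter enters column $r$ from the left. A $1$ can be displaced only from $c$ or by a $\st1$ coming from $c$. Since $c$ is below row $r$ and marked letters do not move up, no $1$ is displaced from row $r$. So only a $2$ can enter row $r+1$, and it passes the guard, marked or not, and lands as it does in $U$. The letter in $\delta$ is displaced exactly when it has value $2$ and a $1$ enters row $r$. It then enters column $r+1$ as $\st2$ in both $U$ and $V$.

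\emph{Kind (C)}: In both $U$ and $V$, the letter of $\delta$ enters column $r+1$ marked and lands below row $r+1$. From then on the previous two cases apply, with $r+1$ in place of $r$. This proves the claim.

By Proposition~\ref{prop:ordinary} and \eqref{eq:sign}, we have $w(B_cU)\approx w(U)$. In particular $\st fU=0$ if and only if $\st fB_cU=0$. If these are nonzero, then $V$ and $BV$ have the same sign $s$. Up to the mark on the guard, $f^sBV$ is a model of $\st fB_cU$ by Lemma~\ref{lem:model}, and $Bf^sV$ is a model of $B_c\st fU$ by that lemma and the claim for $\st fU$. But $f^sBV=Bf^sV$ by Proposition~\ref{prop:ordinary}. Deleting the guard and unmarking the main diagonal gives the result.
\end{proof}

\subsection{Raising operators}
\label{sec:raising}

We use the reflection of \S\ref{sec:bumping} with $n=2$. It exchanges $1$ with $\st2$ and $2$ with $\st1$, left neighbors with upper neighbors, and lower neighbors with right neighbors. It preserves each diagonal.

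\begin{proposition}
\label{prop:raise}
We have $\st eU=(\st f(U^*))^*$. Hence $\st eU$ is a shifted tableau or $0$, and $\st eB_cU=B_c\st eU$.
\end{proposition}

\begin{proof}
Off the main diagonal, the reflection carries the letters of $u$ and $v$, in reverse order, to those of $v(U^*)$ and $u(U^*)$, and it exchanges the values. A single letter on the main diagonal is read between these two groups, and two such letters can be ignored by Lemma~\ref{lem:diagonal}(i). So the first free $2$ of $U$, say $x$, corresponds to the last free $1$ of $U^*$.

If $x$ is off the main diagonal, the reflection turns R1 into L2 and R2 into L1, case by case. Here we use that L2(a) never involves the main diagonal, by Lemma~\ref{lem:diagonal}(iii), and the last sentence of Lemma~\ref{lem:model}. If $x$ is on the main diagonal, Lemma~\ref{lem:diagonal}(iii) for $U^*$ shows that L1(b) applies there and that the lower neighbor of $x$ is absent or $\st1$. So R1(b) applies to $U$. This proves the formula.

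Let $S=B_cU$ have new cell $d$. Lemma~\ref{lem:reverse} and Theorem~\ref{thm:commute} give $\st f(U^*)=B_{d^*}\st f(S^*)$. If these are nonzero, the new cell is $c^*$, because $\st f$ preserves shapes. Applying Lemma~\ref{lem:reverse} again gives $\st eS=B_c\st eU$.
\end{proof}

\section{The queer crystal on shifted tableaux}
\label{sec:queer}

We prove normality in \S\ref{sec:normal} and connectedness in \S\ref{sec:connected}. In \S\ref{sec:axioms} we read off the local axioms from words.

\subsection{Normality}
\label{sec:normal}

\begin{theorem}
\label{thm:insertion}
Let $g$ be $e_i$ or $f_i$ with $0\leq i<n$, and let $\st g$ be the corresponding operator on shifted tableaux. For every word $b$ we have $P(gb)=\st gP(b)$. If $gb\neq0$, then $Q(gb)=Q(b)$.
\end{theorem}

\begin{proof}
Each prefix of $gb$ is the corresponding prefix of $b$ or its image under $g$. As $\st g$ preserves shapes, the second claim follows from the first.

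\emph{Case $i\geq1$}: By Theorem~\ref{thm:commute}, Proposition~\ref{prop:raise} and locality, bumping any shifted tableau commutes with $\st g$ and preserves the residue of the hook reading word. We prove the claim, together with $w(P(b))\approx b$, by induction on the length of $b$. The empty word is clear. Let $b=b'a$ and $T=P(b')$. Then
\[
w(T\leftarrow a)\approx w(T\odot a)=w(T)\,a\approx b'a .
\]
Since $w(T)\approx b'$, the operator $g$ selects the same factor of $w(T)\,a$ as of $b'a$. So $\st g(T\odot a)$ is $\st gT\odot a$ when $gb=(gb')a$, and it is $T\odot ga$ when $gb=b'(ga)$. Bumping at the cell of $a$ completes the induction.

\emph{Case $i=0$}: Each word or tableau containing a value $1$ or $2$ lies on exactly one $0$-edge, and the others lie on none. So it suffices to treat $g=f_0$ and $b=b'1b''$, where $b'$ has no $1$ or $2$. Inserting $1$ or $2$ into $P(b')$ puts that letter in $(1,1)$ and moves the larger letters in the same way. It remains to show that $S=\st f_0T\neq0$ implies $S\leftarrow a=\st f_0(T\leftarrow a)$.

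The tableaux $T$ and $S$ differ only in the cell $(1,k)$ of the last $1$ of $T$. If $a\geq2$, only letters of value at least $3$ are displaced, and the two insertions agree. If $a=1$, then in $T$ it lands in $(1,k+1)$. In $S$ it lands in $(1,k)$, and the displaced letter lands in $(1,k+1)$ as $\st2$. From there on the two insertions agree, and they create no further $\st2$.
\end{proof}

\subsection{Connectedness}
\label{sec:connected}

Let $T_\gamma$ be the tableau of shape $\gamma$ whose $j$th row is filled with $j$. On words, applying $f_i$ as often as possible leaves only the matched letters $i$, whose number is at most the original number of letters $i+1$. Likewise, applying $e_i$ as often as possible leaves at most as many letters $i+1$ as there were letters $i$. By Theorem~\ref{thm:insertion} and \eqref{eq:bijection}, the same holds for the values in a tableau.

\begin{lemma}
\label{lem:connected}
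Every component of $\SSHT_n(\gamma)$ contains $T_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $n$, noting that a shape has at most one filling with all values $1$. Given a component, choose $T$ in it with the least number $m$ of letters of value $n$. Let $\mu$ be the shape of the smaller letters. By induction we may refill $\mu$ at will with values less than $n$ without leaving the component. Refill it with $T_\mu$. If all letters of value $n$ lie in row $n$, then $T=T_\gamma$. Suppose instead that one lies in a row $j<n$.

By minimality $\st e_{n-1}T=0$, so this letter is matched with a later $n-1$. The letters $n-1$ are unmarked and lie in row $n-1$. Hence $\ell(\mu)=n-1$ and our letter is $\st n$. If $n=2$, then $\st e_0$ removes it, contradicting minimality.

Let $n\geq3$. The last cells of the diagonals of $\mu$ form a ribbon, whose complement has shape $(\mu_2,\ldots,\mu_{n-1})$. Refill $\mu$ so that the value $n-1$ occupies exactly this ribbon. Then apply $\st f_{n-1}$ as often as possible. The result $S$ has at most $m$ letters of value $n-1$. We claim that one of them lies below row $n-1$.

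\emph{Case $j\geq2$}: The cell preceding our $\st n$ on its diagonal belongs to the ribbon. In $S$ both cells still have values in $\{n-1,n\}$, so the lower one, in row $j-1$, has value $n-1$.

\emph{Case $j=1$}: The cell $t=(1,\mu_2+1)$ and the cell above it belong to the ribbon, so $t$ holds $\st{n-1}$. As long as this is so and row $1$ contains an $\st n$, the letter $t$ is the first of value $n-1$ in the word $u$, and an $\st n$ precedes it. So $t$ is not free, by Lemma~\ref{lem:diagonal}(ii), and $\st f_{n-1}$ does not change it. The $\st n$ in row $1$ can change only under L1(a), which moves it within its row. So $t$ still holds $\st{n-1}$ in $S$.

Let $\nu$ be the shape of the values less than $n$ in $S$. Its row $n-1$ is filled with $n-1$, so the claim gives $\nu_{n-1}<m$. Refill $\nu$ with $T_\nu$ and apply $\st e_{n-1}$ as often as possible. Fewer than $m$ letters of value $n$ remain, a contradiction.
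\end{proof}

\begin{theorem}[Assaf--Oguz \cite{AO}]
\label{thm:main}
Let $\gamma$ be a strict partition with at most $n$ parts. The operators $\st e_i,\st f_i$ for $0\leq i<n$ are well-defined and make $\SSHT_n(\gamma)$ a connected, normal queer crystal. In particular, those with $i\geq1$ make it a normal crystal for $\mathfrak{gl}(n)$.
\end{theorem}

\begin{proof}
The even operators are well-defined by Lemma~\ref{lem:model} and Proposition~\ref{prop:raise}. By Theorem~\ref{thm:insertion}, the set of words in \eqref{eq:bijection} is closed under all the operators, and $P$ is an isomorphism from it to $\SSHT_n(\gamma)$. By Lemma~\ref{lem:connected}, it is a single component.
\end{proof}

The character of $\SSHT_n(\gamma)$ is the Schur $P$-polynomial $P_\gamma$. We recover two classical results, which are the applications given in \cite{AO}.

\begin{corollary}
Each $P_\gamma$ is a sum of Schur polynomials, and a product of Schur $P$-polynomials is a sum of Schur $P$-polynomials.
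\end{corollary}

\begin{proof}
The components of the crystal on words under the operators with $i\geq1$ have Schur polynomials as characters \cite{KN94}. This gives the first claim. By the proof of Theorem~\ref{thm:main}, the components under all the operators are the fibers of $Q$, and their characters are Schur $P$-polynomials. The concatenations of words from two such components form a set closed under all the operators, hence a union of components.
\end{proof}

\subsection{Local axioms}
\label{sec:axioms}

Assaf and Oguz also show that normal queer crystals satisfy local axioms (B0)--(B6). Axiom (B0) asks that the edges with $i\geq1$ satisfy Stembridge's axioms, as they do in every normal crystal for $\mathfrak{gl}(n)$ \cite{Ste03}. The remaining axioms are contained in the next statement. Let $\varepsilon_i(x)$ and $\varphi_i(x)$ be the number of times $e_i$ and $f_i$ can be applied to $x$. When $y=e_0x\neq0$, put
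\[
\Delta_i=\bigl(\varepsilon_i(x)-\varepsilon_i(y),\ \varphi_i(y)-\varphi_i(x)\bigr).
\]

\begin{proposition}[\cite{AO}]
In a normal queer crystal, $x$ lies on exactly one $0$-edge if $\wt(x)_1+\wt(x)_2>0$, and on none otherwise. If $y=e_0x\neq0$, then the following hold.
\begin{itemize}
\item[(i)] Either $\Delta_1=(1,1)$, $\varphi_1(x)=0$ and $e_1x=y$; or $\Delta_1=(0,2)$ and $e_0e_1x=e_1y$.
\item[(ii)] We have $\Delta_2=(-1,0)$ if $\varphi_2(x)=0$, and $\Delta_2=(0,-1)$ otherwise. If $f_2y\neq0$, then $f_0f_2y=f_2x$.
\item[(iii)] For $i\geq3$ we have $\Delta_i=(0,0)$, and $e_0,f_0$ commute with $e_i,f_i$.
\end{itemize}
\end{proposition}

\begin{proof}
We may work with words, where the first statement and (iii) are clear. Write $x=b'2b''$ and $y=b'1b''$, where $b'$ has no $1$ or $2$.

Take $i=1$. If $b''$ has no free $1$, then the displayed $2$ is the first free letter of $x$, which gives the first alternative in (i). Otherwise it is matched with the first free $1$ of $b''$. Then $x$ and $y$ have the same free $2$'s, which gives the second.

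Take $i=2$, so that $y$ is in effect $x$ with its first $2$ deleted. If $x$ has no free $2$, the deletion frees one more $3$ and no $2$. Otherwise $y$ has the same free letters as $x$, except for the first free $2$. This gives (ii).
\end{proof}

\end{document}
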